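\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oreg}{\Omega_{\rm reg}}
\newcommand{\Oe}{O_{\exp}}
\let\Re=\undefined\DeclareMathOperator{\Re}{Re}
\let\Im=\undefined\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\arccosh}{arccosh}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Lax pairs for all symmetries of the AL system]{Lax pairs for all symmetries of the periodic Ablowitz-Ladik system}
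\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nenciu wrote the flows of the periodic defocusing Ablowitz-Ladik hierarchy as Lax equations for the extended CMV matrix. We prove that every smooth vector field commuting with one nontrivial flow of the hierarchy is such a Lax equation, and that a Hamiltonian has a Lax pair if and only if that one flow conserves it. This holds for every period, for both the defocusing and the focusing sign, and on the whole phase space. The main step is to show that every nontrivial Hamiltonian of the hierarchy is nondegenerate in the sense of Kolmogorov.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines which evolution equations on the phase space of the periodic Ablowitz-Ladik (AL) system are Lax equations for the extended CMV matrix. They turn out to include all the symmetries of the system.

Fix a period $p\geq1$ and a sign $\epsilon=\pm1$. For a $p$-periodic sequence $\{\alpha_j\}$, put $\beta_j=\epsilon\bar\alpha_j$ and $\rho_j=(1-\alpha_j\beta_j)^{1/2}$. The AL equation \cite{AL} is
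\begin{equation}\label{AL}
-i\dot\alpha_j=\rho_j^2(\alpha_{j+1}+\alpha_{j-1})-2\alpha_j .
\end{equation}
Its phase space is $\Omega=\mathbb D^p$ in the defocusing case $\epsilon=1$, and $\Omega=\mathbb C^p$ in the focusing case $\epsilon=-1$. The Poisson bracket is
$$
\{G,H\}=i\sum_{j=0}^{p-1}\rho_j^2\left[\frac{\partial G}{\partial\beta_j}\frac{\partial H}{\partial\alpha_j}-\frac{\partial G}{\partial\alpha_j}\frac{\partial H}{\partial\beta_j}\right],
$$
and $X_H=\{\cdot,H\}$ denotes the vector field of a Hamiltonian $H$. Near the origin we may treat $\alpha$ and $\beta$ as independent complex variables. An analytic identity proved for $\epsilon=1$ therefore persists for $\epsilon=-1$.

We need two objects from the theory of orthogonal polynomials on the unit circle \cite{CMV,Simon2}. The first is the extended CMV matrix
$$
\E=\Big(\bigoplus_{j\text{ even}}\Theta_j\Big)\Big(\bigoplus_{j\text{ odd}}\Theta_j\Big),
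\qquad
\Theta_j=\begin{bmatrix}\beta_j&\rho_j\\ \rho_j&-\alpha_j\end{bmatrix},
$$
where $\Theta_j$ acts on the coordinates $j$ and $j+1$. The second is the discriminant $\Delta(\theta)=\Tr T(\theta)$, where $T=A_{p-1}\cdots A_0$ and
$$
A_j(\theta)=U_je^{i\theta\sigma_3/2},\qquad
U_j=\frac1{\rho_j}\begin{bmatrix}1&-\beta_j\\-\alpha_j&1\end{bmatrix},\qquad \sigma_3=\diag(1,-1).
$$
We write $z=e^{i\theta}$ throughout. Set $K_0=\prod_{j=0}^{p-1}\rho_j^2$, $M=-\log K_0$, and
$$
K_n=\frac1n\sum_{k=0}^{p-1}(\E^n)_{kk},\qquad \bar K_n=\frac1n\sum_{k=0}^{p-1}(\E^{-n})_{kk}\qquad(n\geq1).
$$
The last two functions are complex conjugates for either sign. Let $\E^n_+$ and $\E^n_-$ be the upper and lower triangular parts of $\E^n$, each with half of the diagonal. Our starting point is Theorem~2 of \cite{N}, together with the Lax pair for $K_0$ given there.

\begin{theorem}[Nenciu]\label{ThN}
For all $n\geq1$,
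$$
\{\E,K_n\}=[\E,i\E^n_+],\qquad \{\E,\bar K_n\}=[\E,i\E^{-n}_-],\qquad \{\E,K_0\}=[\E,\mathcal P],
$$
where $\mathcal P_{lm}=\frac i2(-1)^lK_0\,\delta_{lm}$.
\end{theorem}

This was proved for $\epsilon=1$, and it follows for $\epsilon=-1$ as explained above. It has since been developed in several ways. Killip and Nenciu \cite{KN} placed the finite case in a Poisson-Lie setting. Simon \cite{Simon3} treated non-polynomial flows on the half-line. Gesztesy, Holden, Michor, and Teschl \cite{GHMT} gave Lax pairs for unrelated sequences $\alpha$ and $\beta$. Closest to our subject, Li and Nenciu \cite{LN} identified the periodic defocusing phase space with a dressing orbit of a loop group, constructed action-angle variables, and solved the flows by factorization.

These works start from Hamiltonians that are given as spectral invariants. We ask whether a flow of the hierarchy can have further integrals or symmetries, with no Lax pair. This is a question about its frequency map. Nondegeneracy of that map is known for the finite-gap solutions of KdV \cite{BoKu,BiKu}. For the periodic Toda lattice, Henrici and Kappeler deduced it from the normal form at the equilibrium \cite{HK1}, and then proved that the Hamiltonian is convex in the actions \cite{HK2}. We know of no such result for the AL hierarchy, and convexity is in fact false there (Remark~\ref{sharp}). We work instead at very large actions, where the spectral bands shrink to points and all the flows can be treated at once.

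Section~\ref{Main} states the results. Section~\ref{Iso} describes the vector fields that preserve $\Delta$. Section~\ref{Defoc} proves nondegeneracy in the defocusing case, and Section~\ref{Both} completes the proofs for both signs. Section~\ref{Local} treats symmetries of finite range and the infinite lattice. Two computations are deferred to Appendix~\ref{Comp}, and Appendix~\ref{Back} collects the facts about $\Delta$ that we use.

\section{The Main Results in the Periodic Case}\label{Main}

Let $H_1,\dots,H_p$ be the $p$ real functions
$$
K_0,\qquad 2\Re K_n\quad(1\leq n\leq p/2),\qquad 2\Im K_n\quad(1\leq n<p/2).
$$
By Theorem~\ref{ThN}, $\{\E,H_l\}=[\E,P_l]$, where $P_l$ is, respectively,
$$
\mathcal P,\qquad i\E^n_++i\E^{-n}_-,\qquad \E^n_+-\E^{-n}_-.
$$
We say that a vector field $X$ on $\Omega$ \emph{has a Lax pair} if at each point of $\Omega$ there is a doubly-infinite matrix $P$ with bounded entries such that $X\E=[\E,P]$. We do not require $P$ to be banded or periodic, or to depend continuously on the point.

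A \emph{symbol} is a real $2\pi$-periodic function $f(\theta)=\sum f_ne^{in\theta}$, assumed real analytic if $\epsilon=1$ and entire if $\epsilon=-1$. The \emph{Hamiltonians of the hierarchy} are
\begin{equation}\label{F}
F=K_f+cM,\qquad K_f=\sum_{n\in\Z}f_n\sum_{k=0}^{p-1}(\E^n)_{kk},\qquad c\in\R .
\end{equation}
Equation \eqref{AL} corresponds to $f=2\cos\theta$ and $c=2$. We call $F$ \emph{nontrivial} if $K_f$ is not constant on $\Omega$. This only excludes the rotations $\alpha\mapsto e^{-ict}\alpha$. For $p\geq3$ it simply means that $f$ is not constant, as Theorem~\ref{ThFace} shows.

Our main result is the following.

\begin{theorem}\label{ThLax}
Let $p\geq1$ and $\epsilon=\pm1$. Let $F$ be any nontrivial Hamiltonian of the hierarchy, and let $X$ be a real $C^\infty$ vector field on $\Omega$.
\begin{enumerate}
\item[(i)] $X$ has a Lax pair if and only if $X=\sum_{l=1}^p\nu_lX_{H_l}$ with $\nu_l\in C^\infty(\Omega)$. The $\nu_l$ are then unique, and
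\begin{equation}\label{LP}
X\E=\Big[\E,\sum_{l=1}^p\nu_lP_l\Big].
\end{equation}
\item[(ii)] $[X,X_F]=0$ if and only if $X$ has this form and each $\nu_l$ is a $C^\infty$ function of $H_1,\dots,H_p$. In particular, every symmetry of the flow of $F$ has a Lax pair.
\item[(iii)] For real $H\in C^\infty(\Omega)$ the following are equivalent: $X_H$ has a Lax pair; $\{H,F\}=0$; $H$ is a $C^\infty$ function of $H_1,\dots,H_p$.
\end{enumerate}
\end{theorem}

The field $X$ need not be Hamiltonian, local, or shift invariant, and \eqref{LP} holds on the singular level sets as well.

Let $\Oreg\subset\Omega$ be the set where $\Delta^2-4$ has only simple zeros. We will see that it is open, has full measure, and is fibered by Liouville tori. Near such a torus we write $F=\F(J)$ in action variables $J$. The \emph{Kolmogorov} and the \emph{isoenergetic} determinants of $\F$ are
\begin{equation}\label{dets}
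\det\F''\qquad\text{and}\qquad \det\begin{bmatrix}\F''&\nabla\F\\ \nabla\F^{\,t}&0\end{bmatrix}.
\end{equation}
An invertible affine change of $J$ multiplies them by nonzero constants.

\begin{theorem}\label{ThKol}
Let $p\geq1$, $\epsilon=\pm1$, and let $F$ be a nontrivial Hamiltonian of the hierarchy. Its Kolmogorov determinant is nonzero on an open subset of $\Omega$ of full measure. If $p\geq3$, so is its isoenergetic determinant.
\end{theorem}

\begin{remark}
The KAM theorem \cite{P} therefore applies at every amplitude. If $H$ is real analytic and $R>0$, the invariant tori of $F+\delta H$ fill $\{|M|\leq R\}$ up to a set whose measure tends to zero with $\delta$. For \eqref{AL} and $H=\sum|\alpha_j|^2$, the perturbed equation is the Salerno lattice.
\end{remark}

In the defocusing case we also decide the Kolmogorov condition for the tori of each lower dimension. Here $\Delta$ has simple real zeros $x_k$, $k\in\Z$, numbered increasingly so that $x_1+\dots+x_p=p\pi$. The $k^{\rm th}$ \emph{gap} is the part of $(x_k,x_{k+1})$ where $|\Delta|\geq2$. Put
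\begin{equation}\label{I}
I_k=\frac1\pi\int_{k^{\rm th}\text{ gap}}\arccosh\frac{|\Delta(\theta)|}2\,d\theta,\qquad k\in\Z/p\Z .
\end{equation}
We will check that the $I_k$ generate periodic flows, and that $F=\F(I)$ with $\F$ analytic on $[0,\infty)^p$. For a nonempty $\A\subset\Z/p\Z$, let $\F_\A$ be the restriction of $\F$ to the face $\{I_k=0\text{ for }k\notin\A\}$. Its gradient gives the frequencies of the solutions whose open gaps are those in $\A$.

\begin{theorem}\label{ThFace}
Let $\epsilon=1$, and let $F$ be given by \eqref{F} with $f$ not constant. Call $\A$ \emph{exceptional} if $\A=\{k\}$, or $p$ is even and $\A=\{k,k+p/2\}$, and moreover
\begin{equation}\label{exc}
f(2\pi k/p+s)+f(2\pi k/p-s)\quad\text{does not depend on $s$.}
\end{equation}
If $\A$ is exceptional, then $K_f$ is constant on the corresponding face. For every other $\A$, the Kolmogorov determinant of $\F_\A$ is not identically zero. If $|\A|\geq3$, neither is the isoenergetic determinant.
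\end{theorem}

\section{The Periodic Case: Isospectral Vector Fields}\label{Iso}

In this section the sign is arbitrary. As explained in Appendix~\ref{Back}, $\Delta$ belongs to the $p$-dimensional real space
$$
V=\Big\{v=\sum_{m=0}^pv_me^{i(p/2-m)\theta}:\ v_{p-m}=\bar v_m,\ v_0\in\R\Big\},
$$
and its leading coefficient is $v_0=e^{M/2}$. Put $V_+=\{v_0>0\}$ and $V_0=\{v_0=0\}$. The map $\Delta:\Omega\to V_+$ is proper, because $M$ is. The $H_l$ are functions of $\Delta$, and they form global coordinates on $V_+$.

The first lemma is a form of the classical $r$-matrix relation for the AL lattice (see \cite{FT}). It is verified in Appendix~\ref{Comp}. For a $2\times2$ matrix $Z$, put $R(Z)=\left[\begin{smallmatrix}0&Z_{12}\\-Z_{21}&0\end{smallmatrix}\right]$.

\begin{lemma}\label{Mono}
We have $\{T(\theta),\Delta(\phi)\}=[N(\theta,\phi),T(\theta)]$, where
$$
N(\theta,\phi)=\frac i2R(T(\phi))-\frac12\cot\frac{\theta-\phi}2\;T(\phi).
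$$
\end{lemma}

Taking the trace recovers the theorem of Nenciu and Simon \cite{Simon2} that functions of $\Delta$ Poisson commute. Note that the cotangent is a rational function of $z$, equal to $i$ at $z=\infty$ and to $-i$ at $z=0$.

\begin{lemma}\label{Crit}
Let $(\alpha,\beta)\in\mathbb C^{2p}$ with $\alpha_j\beta_j\neq1$ for all $j$. If $dH_1,\dots,dH_p$ are dependent at this point, then $T(\theta)$ is scalar for some $\theta\in\mathbb C$. The set of such points has complex codimension at least two.
\end{lemma}

\begin{proof}
Let $\phi_l=2\pi l/p$, $1\leq l\leq p$. The evaluations at the $\phi_l$ form a basis of the dual of $V\otimes\mathbb C$, because $z^{-p/2}(z^p-1)$ does not belong to that space. Suppose that $\sum g_l\,d\Delta(\phi_l)=0$ at a point where $T(\theta)$ is never scalar. We show that all $g_l$ vanish.

Let $\tilde N(z)$ be the traceless part of $\sum g_lN(\theta,\phi_l)$, and let $S(z)$ be the traceless part of $z^{p/2}T(\theta)$. By Lemma~\ref{Mono} they commute. By \eqref{ends}, $S$ is a polynomial of degree $p$, and the leading and constant coefficients of $S_{11}$ are $\frac12e^{M/2}$ and $-\frac12e^{M/2}$. Thus $S$ vanishes nowhere in $\mathbb C$, and $\tilde N=qS$ for a scalar rational function $q$. This function has at most simple poles, located at the $p^{\rm th}$ roots of unity, and it is $O(z^{-p})$ at infinity. Hence $q=C/(z^p-1)$.

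Now $qS_{11}$ equals $\frac12Ce^{M/2}$ at both $0$ and $\infty$, whereas $\tilde N_{11}$ takes opposite values there. So $C=0$ and $\tilde N=0$. The residue of $\tilde N$ at $e^{i\phi_l}$ is a nonzero multiple of $g_lS(e^{i\phi_l})$, and so $g_l=0$.

For the second claim, let $Z=e^{i\theta\sigma_3/2}A_{p-1}\cdots A_1$. If $T$ is scalar, then $U_0$ is proportional to $Z^{-1}$. This determines $\alpha_0$ and $\beta_0$, and it forces $Z_{11}=Z_{22}$. The last condition is a polynomial equation in the $2p-1$ variables $z$ and $\alpha_j,\beta_j$, $j\geq1$. It is nontrivial, since it reads $z^p=1$ when $\alpha=\beta=0$. So the points in question lie in an algebraic set of dimension at most $2p-2$.
\end{proof}

The next statement is an analogue of Dixmier's description \cite{Dix} of the vector fields that annihilate the invariants of a semisimple Lie algebra.

\begin{prop}\label{Div}
If $X$ is a $C^\infty$ vector field on $\Omega$ and $XH_l=0$ for all $l$, then $X=\sum\nu_lX_{H_l}$ for unique $\nu_l\in C^\infty(\Omega)$.
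\end{prop}

\begin{proof}
Let $\mathcal O$ be the ring of real analytic germs at a point of $\Omega$. Consider the sequence $\mathcal O^p\to\mathcal O^{2p}\to\mathcal O^p$ given by $\nu\mapsto\sum\nu_lX_{H_l}$ and $X\mapsto(XH_l)_l$. We claim that it is exact.

Extend a germ $X$ with $XH_l=0$ holomorphically. Where the $dH_l$ are independent, the $X_{H_l}$ form a basis of their common kernel. So $X=\sum\nu_lX_{H_l}$ there, with holomorphic $\nu_l$. By Lemma~\ref{Crit} the remaining analytic set has codimension at least two, and so the $\nu_l$ extend across it. They are real at real points. This proves the claim.

By a theorem of Malgrange \cite[Chapter~VI, Corollary~1.12]{Mal}, the ring of $C^\infty$ germs is flat over $\mathcal O$. The sequence therefore remains exact for $C^\infty$ germs, which gives the $\nu_l$ locally. They are unique, because the $X_{H_l}$ are independent on a dense set. Hence they are defined globally.
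\end{proof}

Let $\Sigma$ be the set of $D\in V_+$ for which $D^2-4$ has a multiple zero. If $\epsilon=1$, let $\B$ be the interior of the set $\Sp$ of Appendix~\ref{Back}; it equals $(1,\infty)^p$ in the coordinates $u_k$ of Lemma~\ref{MO}. If $\epsilon=-1$, let $\B$ be the convex set $\{D\in V_+:\max_\R|D|<2\}$. In the latter case $T(\theta)\in SU(2)$ for real $\theta$, so that $|\Delta|\leq2$ on $\R$. For both signs, then, $\Oreg=\Delta^{-1}(\B\setminus\Sigma)$.

\begin{lemma}\label{Conn}
The sets $\Omega\setminus\Oreg$ and $\B\cap\Sigma$ have codimension at least two. In particular, $\Oreg$ is connected. The map $\Delta:\Oreg\to\B\setminus\Sigma$ is a surjective submersion, and each of its fibers is a single Liouville torus.
\end{lemma}

\begin{proof}
All the sets involved are semialgebraic. Let $\epsilon=1$. Then $\B\cap\Sigma$ is empty. At a point outside $\Oreg$, some $u_k\circ\Delta$ attains its minimum value $1$. Such a point is critical for $\Delta$, and Lemma~\ref{Crit} gives the codimension.

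Let $\epsilon=-1$. If $p=1$, then $\Omega\setminus\Oreg=\{0\}$ and $\B\cap\Sigma=\emptyset$. For $p\geq2$, write $\Sigma=\Sigma_r\cup\Sigma_c$, according to whether there is a real or a nonreal multiple zero $\theta_0$. Split these sets into finitely many manifolds on which $\theta_0$ can be chosen smoothly. Since $D(\theta_0)=\pm2$ and $D'(\theta_0)=0$, every tangent vector $v$ to such a manifold obeys $v(\theta_0)=0$. Now $V_0\otimes\mathbb C$ is $z^{1-p/2}$ times the space of polynomials of degree at most $p-2$. So $v(\theta_0)=0$ is a nontrivial condition already on $V_0$, and it amounts to two real conditions if $\theta_0\notin\R$ and $p\geq3$. For $p=2$ the set $\Sigma_c$ is empty. Thus
$$
\dim\Sigma_r\leq p-1,\qquad\dim\Sigma_c\leq p-2,\qquad \B\cap\Sigma\subset\Sigma_c.
$$

Next we bound the dimension of a fiber $\{\Delta=D\}$. The function $T$ determines $\alpha$: read off $\alpha_{p-1}$ from \eqref{ends}, remove the factor $A_{p-1}$, and repeat. On the real line, $T$ is determined by its first row $(a,b)$. Here $\Re a=D/2$, and $\Im a$ lies in the affine space $e^{M/2}\sin(p\theta/2)+V_0$ of dimension $p-1$. Given $a$, the equation $|b|^2=1-|a|^2$ determines the polynomial $z^{p/2}b$ up to a phase and finitely many choices of zeros. So each fiber has dimension at most $p$. If $D\in\Sigma_r$, then $|a|\leq1$ forces $\Im a(\theta_0)=0$, and the bound drops to $p-1$. Hence $\dim\Delta^{-1}(\Sigma)\leq2p-2$.

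Now let the sign be arbitrary. If $T(\theta_0)$ is scalar, then
$$
\Delta^2-4=(T_{11}-T_{22})^2+4T_{12}T_{21}
$$
has a multiple zero at $\theta_0$. By Lemma~\ref{Crit}, $\Delta$ is therefore a proper submersion from $\Oreg$ to the connected set $\B\setminus\Sigma$, and hence a fiber bundle. Its fibers are connected as soon as some simply connected open part of the base has a connected preimage.

For $\epsilon=1$ we take the whole base. For $\epsilon=-1$ we take the convex set $\B\cap\{M>-\delta\}$ with $\delta>0$ small. By surjectivity, its elements are limits of discriminants of small $\alpha$. They are thus close to $2\cos(p\theta/2)$, have only real critical points, and lie outside $\Sigma$. The preimage is the star-shaped set $\{M>-\delta\}\subset\mathbb C^p$ with a set of codimension at least two removed, so it is connected.
\end{proof}

\begin{prop}\label{Int}
If $H\in C^\infty(\Omega)$ Poisson commutes with every $H_l$, then $H=h\circ\Delta$ for some $h\in C^\infty(V_+)$.
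\end{prop}

\begin{proof}
By Lemma~\ref{Conn}, $H=h\circ\Delta$ on $\Oreg$, with $h$ smooth on $\B\setminus\Sigma$. Proposition~\ref{Div}, applied to $X_H$, shows that each $(\partial h/\partial H_l)\circ\Delta$ extends smoothly to $\Omega$. The extension again commutes with every $H_m$. By induction and properness, each derivative of $h$ is bounded on the intersection of $\B\setminus\Sigma$ with any compact subset of $V_+$.

The set $\B$ is convex, in the coordinates $u_k$ if $\epsilon=1$ and in linear coordinates if $\epsilon=-1$. A generic segment in $\B$ misses $\Sigma$. Taylor's formula along such segments shows that the derivatives of $h$ extend continuously to the closure of $\B$ in $V_+$, and that they satisfy the hypotheses of Whitney's extension theorem there. So $h$ extends smoothly to $V_+$, and $H=h\circ\Delta$ on $\Omega$ by continuity.
\end{proof}

\section{The Defocusing Case: Proof of Theorem~\ref{ThFace}}\label{Defoc}

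In this section $\epsilon=1$. By Lemma~\ref{Conn} and properness, $\Delta(\Omega)=\Sp$. The first two lemmas adapt the construction of actions by Flaschka and McLaughlin \cite{FM}; compare \cite{HK3,LN}. We give proofs because we need them up to the boundary of $\Sp$.

\begin{lemma}\label{Act}
The $I_k$ extend analytically to a neighborhood of $\Sp$ in $V$, and they are local coordinates at each point of $\Sp$. They map $\Sp$ bijectively onto $[0,\infty)^p$, and $\sum_kI_k=M$.
\end{lemma}

\begin{proof}
Between the critical points $\lambda_{k-1}$ and $\lambda_{k+1}$ of $D$, the equation $(-1)^kD/2=u_k-s^2$ defines an increasing analytic coordinate $s$. So the interval on which $(-1)^kD/2>w$ has length $(u_k-w)^{1/2}\chi(u_k-w;D)$, with $\chi$ analytic and positive. Integrating this length against $dw/\sqrt{w^2-1}$ gives
$$
I_k=\frac{u_k-1}{\pi}\int_0^1\sqrt{\frac{1-t}{t}}\;\frac{\chi\big((1-t)(u_k-1);D\big)}{\sqrt{2+t(u_k-1)}}\,dt .
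$$
Thus $I_k$ is $u_k-1$ times a positive function which is analytic near $\Sp$.

For $D\in\Sp$ and $0<|z|<1$, let $\xi$ be the root of $\xi+\xi^{-1}=D$ with $|\xi|>1$. Then $\log|z^{p/2}\xi|$ is harmonic in the unit disk and continuous on its closure, and it equals $M/2$ at the origin. The mean value property gives $\sum I_k=M$.

If the $k^{\rm th}$ gap is open, then
\begin{equation}\label{dI}
dI_k(v)=\frac{(-1)^k}\pi\int_{k^{\rm th}\text{ gap}}\frac{v\,d\theta}{\sqrt{D^2-4}},\qquad v\in V.
\end{equation}
If it is closed, $dI_k(v)$ is a nonzero multiple of $v(\lambda_k)$. Suppose that all $dI_k(v)$ vanish. Then $v$ has a zero in each of the $p$ gaps. Also $dM(v)=0$, so $v\in V_0$. Hence $v=0$.

It follows that $I:\Sp\to[0,\infty)^p$ is a local homeomorphism. It is proper, since $u_k\leq2^{p-1}e^{M/2}$ by \eqref{prod}. So it is a covering, and hence a bijection.
\end{proof}

\begin{lemma}\label{Per}
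There is an integer $n_0\geq1$ such that the time $2\pi n_0$ map of each $X_{I_k}$ is the identity of $\Omega$.
\end{lemma}

\begin{proof}
For real $\theta$ we have $T=\left[\begin{smallmatrix}a&b\\ \bar b&\bar a\end{smallmatrix}\right]$ with $|a|^2-|b|^2=1$. Let $e=(1,1)^t$, $e'=(1,-1)$, and
$$
\Psi=\tfrac1{2i}e'Te=\Im(a+b).
$$
At a zero $x_k$ of $\Delta$ we have $(\Im a)^2=1+|b|^2$, so $\Psi(x_k)\neq0$. Its sign is $(-1)^{k-1}$, as it is for $\alpha=0$. Hence $\Psi$ has exactly one zero $\mu_k$ in each $(x_k,x_{k+1})$, and this zero is simple. These are the Dirichlet data of \cite{Simon2}. We have $T(\mu_k)e=\xi_ke$ and $e'T(\mu_k)=\xi_k^{-1}e'$ with $\xi_k$ real, so $\mu_k$ lies in the $k^{\rm th}$ gap. The function $\xi_k=\frac12\Delta(\mu_k)+\Re b(\mu_k)$ is analytic on $\Omega$. It is not constant, because at $\alpha=0$ the first term is stationary and the second is not.

Fix $v\in V$. On a regular level set $\{\Delta=D\}$ consider the form
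$$
\vartheta_v=\sum_{k=1}^p\frac{v(\mu_k)\,d\mu_k}{\xi_k-\xi_k^{-1}}+dM(v)\,d\arg(1+\alpha_{p-1}).
$$
Its $k^{\rm th}$ term is pulled back from the circle $\{\xi+\xi^{-1}=D(\theta)\}$ over the $k^{\rm th}$ gap, on which $d\theta/(\xi-\xi^{-1})=d\xi/(\xi D')$ is smooth. So $\vartheta_v$ is closed, and by \eqref{dI} its periods lie in $2\pi\sum_k\Z\,dI_k(v)$. We claim that
\begin{equation}\label{Abel}
\vartheta_v(X_{\Delta(\phi)})=-v(\phi),\qquad\phi\in\R.
\end{equation}

By continuity on $\Oreg$ we may assume that all $\xi_k^2\neq1$. Let a dot denote the derivative along $X_{\Delta(\phi)}$. Lemma~\ref{Mono} gives $\dot\Psi(\mu_k)=\frac1{2i}(\xi_k-\xi_k^{-1})\,e'N(\mu_k,\phi)e$, that is,
$$
\frac{\dot\mu_k}{\xi_k-\xi_k^{-1}}=-\frac1{2\Psi'(\mu_k)}\Big[\Re b(\phi)+\Psi(\phi)\cot\frac{\phi-\mu_k}2\Big].
$$
Put $\zeta=(1+\alpha_{p-1})^{-1}$. By \eqref{ends}, the rational function $v/\Psi$ equals $q=i\zeta\,dM(v)$ at $z=\infty$ and $\bar q$ at $z=0$. Expanding it in partial fractions, we find
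$$
\frac{v(\phi)}{\Psi(\phi)}=\Re q+\sum_k\frac{v(\mu_k)}{2\Psi'(\mu_k)}\cot\frac{\phi-\mu_k}2,\qquad \sum_k\frac{v(\mu_k)}{2\Psi'(\mu_k)}=\Im q.
$$
Therefore
$$
\sum_k\frac{v(\mu_k)\dot\mu_k}{\xi_k-\xi_k^{-1}}=-v(\phi)-dM(v)\big[\Im\zeta\;\Psi(\phi)+\Re\zeta\;\Re b(\phi)\big].
$$
The leading coefficient in Lemma~\ref{Mono}, as $z\to\infty$, gives $\dot\alpha_{p-1}=i\bar b(\phi)-\alpha_{p-1}\Im a(\phi)$. So the last square bracket is $\Im(\zeta\dot\alpha_{p-1})$, which is the derivative of $\arg(1+\alpha_{p-1})$. This proves \eqref{Abel}.

By linearity, $\vartheta_v(X_{I_k})=-dI_k(v)$. Suppose that an orbit of $\sum t_kX_{I_k}$ on a regular torus closes at time one. Integrating $\vartheta_v$ along it, with $v=\partial/\partial I_l$, gives $t_l\in2\pi\Z$. So if $J$ are action variables near this torus, the matrix $\partial J/\partial I$ has integer entries, and is constant. Let $n_0$ be a common denominator of the entries of its inverse. The assertion then holds on an open set, and by analyticity on all of $\Omega$.
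\end{proof}

We turn to large actions. Represent $\A$ by integers $k_1<\dots<k_g<k_1+p$. Put
$$
k_0=k_g-p,\qquad m_j=k_j-k_{j-1},\qquad\sigma=p\pi+2\pi k_0,
$$
and choose the representatives so that $m_g$ is the smallest of the $m_j$. The gaps in $\A$ split the zeros $x_{k_0+1},\dots,x_{k_g}$, whose sum is $\sigma$, into clusters of sizes $m_j$. As linear coordinates on the face we use $M$ and $Y=(Y_1,\dots,Y_g)$, where
$$
Y_{j+1}-Y_j=2\pi I_{k_j}\quad(1\leq j<g),\qquad\sum m_jY_j=\sigma M .
$$
Let $\Y$ be the open simplex
$$
\Y=\Big\{y_1<\dots<y_g<y_1+2\pi,\ \sum m_jy_j=\sigma\Big\},
$$
with tangent space $W=\{\eta:\sum m_j\eta_j=0\}$. Define $G:\Y\to\R$ and $\Lambda:\Y\to W$ by
$$
G(y)=\sum_jm_jf(y_j),\qquad\Lambda_j(y)=\sum_lm_l\int_0^{y_j-y_l}\log\Big|2\sin\frac t2\Big|\,dt .
$$
The next lemma is proved in Appendix~\ref{Comp}.

\begin{lemma}\label{Asym}
Let $y^0\in\Y$. For $y\in\Y$ near $y^0$ and $M$ large, there is a discriminant $D_{y,M}\in\Sp$ with leading coefficient $e^{M/2}$ whose open gaps are those in $\A$. The set $\{|D_{y,M}|\leq2\}$ shrinks to the points $y_j+2\pi\Z$ as $M\to\infty$, and
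$$
Y=My+2\Lambda(y)+\Oe,\qquad K_f=G(y)+\Oe .
$$
Here $\Oe$ denotes a smooth function of $(y,M)$ which, with each of its derivatives, decays exponentially as $M\to\infty$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{ThFace}]
By \eqref{Kf} and Lemma~\ref{Act}, $\F$ is analytic on $[0,\infty)^p$.

\smallskip\noindent\emph{Step 1: the symmetric faces.}
Let $\A=\{k\}$ or $\{k,k+p/2\}$. The reflection $\tilde D(\theta)=D(4\pi k/p-\theta)$ has the correctly numbered zeros $4\pi k/p-x_{2k+1-j}$, so $u_j(\tilde D)=u_{2k-j}(D)$. On our face this equals $u_j(D)$, and Lemma~\ref{MO} gives $\tilde D=D$. By \eqref{Kf}, we may then replace $f$ by its average $f_e$ with its reflection. If \eqref{exc} holds, $f_e$ is constant, and so is $K_f$.

Suppose that $g=1$ and \eqref{exc} fails. The point $y_1=\sigma/p$ is fixed by the reflection modulo $2\pi$. Being even about $y_1$, analytic, and nonconstant, $f_e-f_e(y_1)$ has a strict sign in a punctured neighborhood of $y_1$. By Lemma~\ref{Asym}, $K_f$ tends to $pf(y_1)$ as $M\to\infty$, and differs from this value for large $M$. So $K_f$ is not affine, which settles this case. From now on $g\geq2$ and $\A$ is not exceptional.

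\smallskip\noindent\emph{Step 2: the choice of $y$.}
Consider the line $y=(s,\dots,s,\tilde s)$, where $(p-m_g)s+m_g\tilde s=\sigma$. It contains an edge of the closed simplex. On this line $G$ equals
$$
\gamma(s)=(p-m_g)f(s)+m_gf(\tilde s),\qquad\text{and}\qquad\gamma'(s)=(p-m_g)\big(f'(s)-f'(\tilde s)\big).
$$
We claim that $\gamma$ is not constant. If $m_g=p/2$, this says that \eqref{exc} fails. If $m_g<p/2$, the map $\tilde s\mapsto s$ is a contraction of $\R$. Were $f'$ invariant under it, $f'$ would be constant, and hence zero by periodicity.

As $\gamma$ and $f$ are bounded and analytic, there is a point of the edge at which $f''(s)\gamma'(s)\gamma''(s)\neq0$. Let $\ell=dG$, a linear form on $W$. At this point $\ell(\eta)=m_g(f'(\tilde s)-f'(s))\eta_g$. On its kernel, $G''$ is the definite form $f''(s)\sum m_j\eta_j^2$. The direction of the edge is $G''$-orthogonal to this kernel, and $G''$ takes the value $\gamma''(s)$ on it. So on a nonempty open subset of $\Y$,
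\begin{equation}\label{good}
\ell\neq0,\qquad G''\text{ is definite on }\ker\ell,\qquad G''\text{ is nondegenerate on }W.
\end{equation}

If $g\geq3$, we can also arrange that
\begin{equation}\label{good2}
\ell\circ\Lambda'\text{ does not vanish identically on }\ker\ell .
\end{equation}
Otherwise $\ell\wedge(\ell\circ\Lambda')=0$ on an open set, and hence on all of $\Y$. Now
$$
\ell(\Lambda'\eta)=\sum_{l<j}m_lm_j\log\Big|2\sin\frac{y_j-y_l}2\Big|\,\big(f'(y_j)-f'(y_l)\big)(\eta_j-\eta_l).
$$
Near an interior point of the facet $y_1=y_2$, the only term which is not analytic across the facet is the one containing $\log(y_2-y_1)$. Since the logarithm is not a quotient of analytic functions, its coefficient must vanish:
$$
\big(f'(y_2)-f'(y_1)\big)\;\ell\wedge(dy_2-dy_1)\equiv0 .
$$
Both factors are analytic on the whole hyperplane containing $\Y$. The first is not identically zero, because $y_1$ and $y_2$ are independent when $g\geq3$. The second is nonzero at our point of the edge, because $(m_2,-m_1,0,\dots,0)$ lies in $\ker\ell$ there. This contradiction proves that \eqref{good2} can be arranged. We fix $y$ accordingly.

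\smallskip\noindent\emph{Step 3: the Hessian.}
As $M$ is linear in the actions, $F$ and $K_f$ have the same Hessian $\HH$ with respect to $(Y,M)$. For large $M$ the map $(y,M)\mapsto(Y,M)$ is a local diffeomorphism. We evaluate $\HH$ on the image of a vector $(\eta,\mu)\in W\times\R$.

Let $\omega$ be the differential of $K_f$ with respect to $Y$ at fixed $M$. By Lemma~\ref{Asym}, $\omega\circ(M+2\Lambda')=\ell+\Oe$, so
$$
\omega=M^{-1}\ell-2M^{-2}\,\ell\circ\Lambda'+O(M^{-3}).
$$
The second derivative of $Y$ along $(\eta,\mu)$ is $2\mu\eta+2\Lambda''(\eta,\eta)$, up to $\Oe$. The chain rule gives
\begin{equation}\label{Hess}
\HH(\eta,\mu)=G''(\eta,\eta)-2\omega\big(\Lambda''(\eta,\eta)\big)-2\mu\,\omega(\eta),
\end{equation}
up to a quadratic form with exponentially small coefficients.

Put $\mu=M\mu'$ and let $M\to\infty$. Then $\HH$ converges to
\begin{equation}\label{limit}
G''(\eta,\eta)-2\mu'\ell(\eta).
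\end{equation}
This form is nondegenerate, because $\ell\neq0$ and $G''$ is nondegenerate on $\ker\ell$. So the Kolmogorov determinant is nonzero for large $M$.

The isoenergetic determinant is nonzero when $dF\neq0$ and $\HH$ is nondegenerate on $\ker dF$. Here $dF=\ell(\eta)+c\mu$, up to exponentially small terms. If $c\neq0$, the kernel is a graph over $W$ on which $\mu=O(|\eta|)$. The restriction of \eqref{Hess} to it converges to $G''$, which is nondegenerate by \eqref{good}. If $c=0$, put $\mu=M^2\mu''$. The kernel is then exponentially close to $\ker\ell\times\R$, and the restriction of \eqref{Hess} converges to
$$
G''(\eta,\eta)+4\mu''\ell(\Lambda'\eta),\qquad\eta\in\ker\ell .
$$
For $g\geq3$ this form is nondegenerate, by \eqref{good2} and the definiteness in \eqref{good}.
\end{proof}

\begin{remark}\label{sharp}
For $p\geq3$ and $\epsilon=1$, the Kolmogorov determinant always vanishes on some Liouville tori. Indeed, let $\A=\Z/p\Z$. Then $G$ is invariant under permutations of the $y_j$ and under their translations by $2\pi\Z$, and a generic point of the hyperplane can be moved into $\Y$ by these operations. So in Step~2 we may use any point of the line, and give $f''(s)$ either sign. The form \eqref{limit} then has signature $(p-1,1)$ or $(1,p-1)$. Both signatures occur on the connected set $(0,\infty)^p$. Hence $\F''$ degenerates somewhere, and $\F$ is neither convex nor concave.

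Analyticity of the symbol cannot be weakened to smoothness. If $f$ is constant near $\pi$, then $K_f$ is constant on the nonempty open set where the spectrum of $\E$ is close to $-1$. Every vector field supported in that set commutes with $X_{K_f}$.
\end{remark}

\section{Both Signs: Proofs of Theorems~\ref{ThKol} and~\ref{ThLax}}\label{Both}

We reach the focusing case by analytic continuation through the origin. Analytic continuation is also the method of Kappeler and Topalov \cite{KT} for normal coordinates of the focusing NLS equation.

\begin{proof}[Proof of Theorem~\ref{ThKol}]
Since $F$ is nontrivial, $K_f$ is a nonconstant analytic function of $\Delta$. So the set $\A=\Z/p\Z$ is not exceptional. By Lemma~\ref{Act}, the $I_k$ are analytic coordinates on a full neighborhood of $2\cos(p\theta/2)$ in $V$. Hence, for either sign, they define real analytic functions near $0\in\Omega$, and $F=\F(I)$ there with the same $\F$. By Theorem~\ref{ThFace} and analyticity, the determinants in question, computed in the variables $I$, do not vanish identically on any open set near $I=0$.

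The holomorphic vector field $X_{I_k}$ vanishes at $\alpha=\beta=0$. So its time $2\pi n_0$ map is defined near that point. By Lemma~\ref{Per} this map is the identity on $\{\beta=\bar\alpha\}$, and hence on a complex neighborhood of the origin. Thus, for both signs, the flows of the $I_k$ are $2\pi n_0$-periodic near $0\in\Omega$. If $J$ are action variables around a Liouville torus close to $0$, then $n_0\,\partial I/\partial J$ is an integer matrix. So $I$ is an invertible affine function of $J$, and the determinants do not vanish identically near this torus.

Action-angle variables are analytic, and different choices of actions are affinely related. Therefore the set of points of $\Oreg$ near which one of the determinants \eqref{dets} vanishes identically is open and closed. By Lemma~\ref{Conn} it is empty. The zero set of the determinant is then closed in $\Oreg$ and has measure zero.
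\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThLax}]
(i) Suppose that $X\E=[\E,P]$. As $\E$ and $\E^{-1}$ are banded, $X(\E^n)=[\E^n,P]$ for all $n\in\Z$. In the sum $\sum_{|k|\leq L}[\E^n,P]_{kk}$ all but a bounded number of terms cancel, so it stays bounded as $L\to\infty$. The diagonal of $X(\E^n)$ is $p$-periodic, and hence $XK_n=X\bar K_n=0$ for $n\geq1$. By \eqref{Gen}, $K_0$ is a polynomial in $K_1,\dots,K_p$, so $XK_0=0$ too. Proposition~\ref{Div} now gives the $\nu_l$. The converse and \eqref{LP} follow from Theorem~\ref{ThN}.

(iii) Suppose that $\{H,F\}=0$. By Theorem~\ref{ThKol}, the Liouville tori on which the frequencies of $F$ are rationally independent are dense in $\Omega$, and $H$ is constant on each of them. So $\{H,H_l\}=0$ for all $l$. By Proposition~\ref{Int}, $H$ is a smooth function of the $H_l$. Such a function has a Lax pair by (i). Finally, if $X_H$ has a Lax pair, then $X_HF=0$ by (i).

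(ii) The first step is the standard argument on symmetries of nondegenerate systems; see \cite{Bog}. Let $[X,X_F]=0$, and let $X^J$ and $X^\varphi$ be the components of $X$ in action-angle variables. Invariance under the flow of $F$ gives
$$
X^\varphi\big(J,\varphi+t\nabla\F(J)\big)=X^\varphi(J,\varphi)+t\,\F''(J)\,X^J(J,\varphi).
$$
The left side is bounded in $t$, so $\F''X^J=0$. By Theorem~\ref{ThKol}, $X^J=0$. Hence $XH_l=0$ on $\Oreg$, and so on $\Omega$. By Proposition~\ref{Div}, $X=\sum\nu_lX_{H_l}$. For any field of this form,
$$
[X_F,X]=\sum_l\{\nu_l,F\}X_{H_l}.
$$
This vanishes exactly when $\{\nu_l,F\}=0$ for all $l$. Both directions now follow from (iii).
\end{proof}

\section{The Local and Infinite Cases}\label{Local}

We say that $X$ has \emph{range} $r$ if each $Q_j=X\alpha_j$ depends only on the variables at the sites $j-r,\dots,j+r$. Among such fields, those of Theorem~\ref{ThN} already span all symmetries.

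\begin{theorem}\label{ThLoc}
Let $\epsilon=\pm1$ and $p\geq2r+2$. If a real $C^\infty$ vector field of range $r$ commutes with $X_F$ for one nontrivial $F$, then it equals $X_H$, where
\begin{equation}\label{Hloc}
H=\gamma_0M+\sum_{n=1}^r2\Re(\gamma_nK_n)
\end{equation}
with constants $\gamma_0\in\R$ and $\gamma_n\in\mathbb C$.
\end{theorem}

The bound on $p$ is optimal. For $p\leq2r+1$ every field has range $r$, including $X_{M^2}$. The proof combines Theorem~\ref{ThLax} with the usual comparison of outermost variables from the theory of generalized symmetries \cite{Yam}.

\begin{proof}
By Theorem~\ref{ThLax}(ii), $X$ vanishes at the origin, annihilates $M$ and $K_1$, and commutes with $X_{K_1}$ and $X_{\bar K_1}$. Here $K_1=-\sum\alpha_j\beta_{j+1}$ and $\bar K_1=-\sum\beta_j\alpha_{j+1}$. Applying the two commutators to $\alpha_j$ gives
\begin{equation}\label{comm}
X(\rho_j^2\alpha_{j\pm1})=\sum_{|l-j|\leq r}\rho_l^2\Big[\alpha_{l\pm1}\frac{\partial Q_j}{\partial\alpha_l}-\beta_{l\mp1}\frac{\partial Q_j}{\partial\beta_l}\Big].
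\end{equation}

Let $r\geq1$, and put $a_j^\pm=\partial Q_j/\partial\alpha_{j\pm r}$ and $b_j^\pm=\partial Q_j/\partial\beta_{j\pm r}$. Differentiating \eqref{comm} with respect to $\alpha_{j\pm(r+1)}$ gives $\rho_j^2a^\pm_{j\pm1}=\rho_{j\pm r}^2a_j^\pm$. Hence
$$
C_\pm=a_j^\pm\Big/\prod_{l=0}^{r-1}\rho_{j\pm l}^2
$$
is the same function for all $j$. It does not depend on the site $j+r+1$, for any $j$, so it is constant.

Next differentiate \eqref{comm} with respect to $\beta_{j\pm(r+1)}$. If $p>2r+2$, we get $b^\pm_{j\pm1}=0$. If $p=2r+2$, we get $\rho_j^2b^\pm_{j\pm1}=-\rho^2_{j\mp r}b_j^\mp$. These two relations imply
$$
\big(\rho_{j-1}^2\rho_j^2-\rho_{j+r}^2\rho_{j+r+1}^2\big)\,b_{j-1}^-=0,
$$
and again all $b_j^\pm$ vanish.

The coefficient of $\bar\alpha_j\alpha_{j-r}$ in the Taylor expansion of $XM=0$ gives $C_+=-\bar C_-$. By Lemma~\ref{Range}, the field of $2\Re(\gamma_rK_r)$ has range $r$, so the above applies to it as well. Its constants, read off at the origin, are $C_-=i\gamma_r$ and $C_+=i\bar\gamma_r$. Subtracting it from $X$, for a suitable $\gamma_r$, leaves a symmetry of range $r-1$.

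It remains to treat $r=0$. Evaluating $XM=0$ on sequences with one nonzero coefficient gives $Q_j=iq_j(\alpha_j)\alpha_j$ for $\alpha_j\neq0$, with $q_j$ real. Evaluating $XK_1=0$ on sequences supported on $\{j,j+1\}$ gives $q_j(\alpha_j)=q_{j+1}(\alpha_{j+1})$. So all $q_j$ equal one constant, and $X$ is a multiple of $X_M$.
\end{proof}

\begin{coro}
On the infinite lattice, consider an equation $\dot\alpha_j=Q(\alpha_{j-r},\dots,\alpha_{j+r})$ with $Q$ smooth. Suppose that it commutes with one equation of the AL hierarchy whose symbol is a nonconstant trigonometric polynomial. Then it is itself an equation of the hierarchy, with Hamiltonian of the form \eqref{Hloc}.
\end{coro}

\begin{proof}
Both equations restrict to sequences of period $2r+3$, and this restriction determines $Q$. Apply Theorem~\ref{ThLoc}.
\end{proof}

\appendix

\section{Lemmas~\ref{Mono} and~\ref{Asym}: The Full Computations}\label{Comp}

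\begin{proof}[Proof of Lemma~\ref{Mono}]
Let $T_j=A_{j+p-1}(\phi)\cdots A_j(\phi)$, and define $N_j$ in the same way as $N$, with $T_j$ in place of $T(\phi)$. By the Leibniz rule it suffices to prove
\begin{equation}\label{ZC}
\{A_j(\theta),\Delta(\phi)\}=N_{j+1}A_j(\theta)-A_j(\theta)N_j .
\end{equation}
Write $U=U_j=\left[\begin{smallmatrix}s&x\\y&s\end{smallmatrix}\right]$. From $\{\alpha_j,\beta_j\}=-i\rho_j^2$ we obtain
$$
\{x,s\}=\tfrac i2xs,\qquad\{y,s\}=-\tfrac i2ys,\qquad\{x,y\}=is^2 .
$$
We have $T_{j+1}=UZ$ and $e^{i\phi\sigma_3/2}T_je^{-i\phi\sigma_3/2}=ZU$, where $Z$ does not involve the site $j$. Hence $\Delta(\phi)=s\Tr Z+xZ_{21}+yZ_{12}$, and
\begin{align*}
\{U,\Delta(\phi)\}&=\frac{is}2\begin{bmatrix}yZ_{12}-xZ_{21}&2sZ_{12}+x\Tr Z\\-2sZ_{21}-y\Tr Z&yZ_{12}-xZ_{21}\end{bmatrix}\\
&=\frac i2\big(R(UZ)\,U+U\,R(ZU)\big).
\end{align*}
Let $w=e^{i\phi}$. The upper and lower off-diagonal entries of $N_j$ are those of $T_j$ multiplied by $-iw/(z-w)$ and $-iz/(z-w)$, respectively. Therefore
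$$
e^{i\theta\sigma_3/2}N_je^{-i\theta\sigma_3/2}=-\frac i2R(ZU)-\frac12\cot\frac{\theta-\phi}2\;ZU.
$$
The cotangent terms cancel on the right side of \eqref{ZC}, and what remains is $\{U,\Delta(\phi)\}e^{i\theta\sigma_3/2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Asym}]
Put $d=m_1\cdots m_g$, $\tau=e^{-M/(2d)}$, and $\delta_j=\tau^{d/m_j}$. We seek $D_{y,M}$ in the form
$$
D=\tau^{-d}\Pi,\qquad\Pi(\theta)=\prod_{j=1}^g\prod_{l=1}^{m_j}2\sin\frac{y_j+\delta_js_{jl}-\theta}2\cdot(-1)^{k_0},\qquad\sum_ls_{jl}=0 .
$$
The sign $(-1)^{k_0}$ makes this agree with \eqref{prod}, since the zeros listed are $x_{k_0+1},\dots,x_{k_0+p}$.

The function $D(y_j+\delta_jt)$ is analytic in $(t,s,y,\tau)$, also at $\tau=0$. There it equals $C_j(y)\prod_l(s_{jl}-t)$ with $C_j(y)\neq0$. For $y=y^0$, choose the $s_{jl}$ so that this polynomial is $\pm2$ times a dilate of the Chebyshev polynomial of degree $m_j$. Its $m_j-1$ critical values are then $\pm2$. A nonzero variation of the $s_{jl}$ changes it by a nonzero polynomial of degree at most $m_j-2$, which cannot vanish at all $m_j-1$ critical points.

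The implicit function theorem therefore gives $s=s(y,\tau)$, analytic near $(y^0,0)$, for which all critical values inside the clusters remain $\pm2$. The other $g$ critical values tend to infinity. So $D\in\Sp$, and its open gaps are those in $\A$. Modulo $2\pi$, the set $\{|D|\leq2\}$ consists of intervals $[e_j^-,e_j^+]$, where $e_j^\pm=y_j+\delta_jt_j^\pm(y,\tau)$. The $t_j^\pm$ are simple roots of the rescaled equation, so they are analytic, and $t_j^-<t_j^+$ also at $\tau=0$.

In \eqref{Kf} the sum runs over the roots of $\Pi^2=4\tau^{2d}\cos^2t$. By the argument principle, $K_f$ is analytic in $(y,\tau)$, and it equals $G(y)$ at $\tau=0$. This proves the formula for $K_f$.

We next show that
\begin{equation}\label{struct}
I_{k_j}=M\,a_j(y,\tau)+b_j(y,\tau)
\end{equation}
with $a_j$ and $b_j$ analytic near $(y^0,0)$. Let $L=\arccosh(|D|/2)$. Integration by parts gives $\pi I_{k_j}=-\int\theta L'\,d\theta$ over the gap, and
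$$
(L')^2=\frac{(\Pi')^2}{\Pi^2-4\tau^{2d}} .
$$
The part of the integral away from the points $y_l$ is analytic in $(y,\tau)$.

For $\theta$ on a small circle around $y_l^0$, the function $(\theta-e_l^-)(\theta-e_l^+)(L')^2$ is analytic in $(\theta,y,\tau)$. For real $y$ and $\tau>0$ it has no poles inside the circle, because the remaining zeros of the denominator are double and are zeros of $\Pi'$. It is thus given by its Cauchy integral. This integral is jointly analytic, and it equals $m_l^2$ at $(y_l^0,y^0,0)$, so it has an analytic square root there.

Measure $\theta$ from the midpoint of $[e_l^-,e_l^+]$, and let $r=(e_l^+-e_l^-)/2$. Each end of the gap then contributes an integral
$$
\int_r^\kappa\frac{\Phi(\zeta)\,d\zeta}{\sqrt{\zeta^2-r^2}},
$$
where $\kappa>0$ is small and fixed, and $\Phi$ is analytic in $|\zeta|<3\kappa$ and in the parameters. Substitute $\zeta=w+r^2/(4w)$, so that $d\zeta/\sqrt{\zeta^2-r^2}=dw/w$, and expand
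$$
\Phi\Big(w+\frac{r^2}{4w}\Big)=\Phi_0+\sum_{n\geq1}\Phi_n\Big[w^n+\Big(\frac{r^2}{4w}\Big)^n\Big].
$$
The $\Phi_n$ are integrals over $|w|=2\kappa$. So they are analytic in the parameters, and $\Phi_n=O((2\kappa)^{-n})$. With $w_1=\frac12(\kappa+\sqrt{\kappa^2-r^2})$, the integral equals
$$
\Phi_0\log\frac{2w_1}r+\sum_{n\geq1}\frac{\Phi_n}n\Big[w_1^n-\Big(\frac{r^2}{4w_1}\Big)^n\Big].
$$
Since $\log r+M/(2m_l)$ is analytic in $(y,\tau)$, this proves \eqref{struct}.

Finally we identify $a_j$ and $b_j$ at $\tau=0$. On the gap, $L-M/2-\log|\Pi|$ is bounded and tends to zero pointwise. Moreover $M(e_l^\pm-y_l)\to0$, and $\log|\Pi|$ converges in $L^1$ to $\sum_lm_l\log|2\sin\frac{\theta-y_l}2|$. So, for $j<g$,
$$
\pi I_{k_j}-\tfrac12M(y_{j+1}-y_j)\longrightarrow\Lambda_{j+1}(y)-\Lambda_j(y).
$$
By \eqref{struct} the difference between the two sides is $\Oe$. This is the formula for $Y$.
\end{proof}

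\section{Background: Periodic Verblunsky Coefficients}\label{Back}

The material here is standard in substance; see \cite[Chapter~11]{Simon2}.

The matrix $z^{p/2}T$ is a polynomial in $z$ of degree $p$. Its leading and constant coefficients are
\begin{equation}\label{ends}
e^{M/2}\begin{bmatrix}1&0\\-\alpha_{p-1}&0\end{bmatrix}\qquad\text{and}\qquad e^{M/2}\begin{bmatrix}0&-\beta_{p-1}\\0&1\end{bmatrix}.
\end{equation}
For real $\theta$, the matrix $T(\theta)$ lies in $SU(1,1)$ if $\epsilon=1$ and in $SU(2)$ if $\epsilon=-1$. So $\Delta$ is real there, and $\Delta\in V_+$. A nonzero element of $V$ has at most $p$ zeros modulo $2\pi$, and a nonzero element of $V_0$ has at most $p-2$.

Regard $\alpha$ as having the even period $2p$. The Floquet restriction of $\E$ with multiplier $e^{2it}$ has characteristic polynomial $K_0z^p(\Delta^2-4\cos^2t)$; see \cite[Section~11.2]{Simon2} or \cite[(2.14)]{LN}. The diagonal of $\E^n$ is $p$-periodic, also for odd $p$ \cite[Section~2]{N}. Averaging traces over the multiplier gives
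\begin{equation}\label{Kf}
K_f=\frac1{2\pi}\int_0^\pi\ \sum_{\Delta(\theta)^2=4\cos^2t}f(\theta)\;dt,
\end{equation}
where the sum runs over the $2p$ roots modulo $2\pi$. By the argument principle, the right side is an analytic function of $\Delta$ as long as the roots stay in a strip where $f$ is holomorphic.

Apply \eqref{Kf} to $\log(1-\E/z)$ with $|z|$ large. If $\xi$ is the large root of $\xi+\xi^{-1}=\Delta$, we obtain $K_0^{1/2}z^{-p/2}\xi=e^{-\mathcal K}$, where $\mathcal K=\sum_{n\geq1}K_nz^{-n}$. Hence
\begin{equation}\label{Gen}
K_0^{1/2}z^{-p/2}\Delta=\sum_{m=0}^pc_mz^{-m}=e^{-\mathcal K}+K_0z^{-p}e^{\mathcal K},
\end{equation}
where $c_0=c_p=1$ and $c_{p-m}=\bar c_m$. So each $K_n$ is a real polynomial in $K_0$ and the $c_m$, and $\bar K_n$ is the same polynomial in $K_0$ and the $c_{p-m}$. For $n<p$, the sum $K_n+c_n$ is a polynomial in $c_1,\dots,c_{n-1}$. It follows that $H_1,\dots,H_p$ are global coordinates on $V_+$. The coefficient of $z^{-p}$ expresses $K_0$ as a polynomial in $K_1,\dots,K_p$.

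\begin{lemma}\label{Range}
For $1\leq n<p$, each monomial of $K_n$ involves at most $n+1$ consecutive sites, and the quadratic part of $K_n$ is $-\sum_j\alpha_j\beta_{j+n}$.
\end{lemma}

\begin{proof}
The left side of \eqref{Gen} is the trace of the product of the matrices $\left[\begin{smallmatrix}1&-\beta_j/z\\-\alpha_j&1/z\end{smallmatrix}\right]$. It equals $z^{-p}$ plus a sum over all families of disjoint arcs $[j,k]$ in $\Z/p\Z$, where an arc has weight $\alpha_j\beta_kz^{-(k-j)}$. So $-K_n$ is the coefficient of $z^{-n}$ in the logarithm of this sum. Treat the weights as independent variables. If we keep only two mutually disjoint collections of arcs, the sum factors. Therefore every monomial of the logarithm comes from arcs with connected union. If their total length is $n$, they cover at most $n+1$ consecutive sites. The single arcs give the quadratic part.
\end{proof}

Let $\V\subset V_+$ be the open set of those $D$ that have $p$ distinct real zeros modulo $2\pi$. Since $v_0=v_p$, the zeros have a unique increasing numbering with $x_1+\dots+x_p=p\pi$, and then
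\begin{equation}\label{prod}
D(\theta)=e^{M/2}\prod_{j=1}^p2\sin\frac{x_j-\theta}2 .
\end{equation}
Thus $\V$ is the product of a line and an open simplex. Each interval $(x_k,x_{k+1})$ contains exactly one critical point $\lambda_k$. It is nondegenerate, and $D$ has no other critical points. Put $u_k=(-1)^kD(\lambda_k)/2>0$. The following is a trigonometric version of the Marchenko-Ostrovskii parametrization \cite{MO}.

\begin{lemma}\label{MO}
The map $u:\V\to(0,\infty)^p$ is an analytic diffeomorphism.
\end{lemma}

\begin{proof}
We have $du_k(v)=(-1)^kv(\lambda_k)/2$. If these all vanish, then $v$ is a real multiple of $D'$. The leading coefficient of $D'$ is imaginary, so $v=0$. Hence $u$ is a local diffeomorphism.

If $u$ stays in a compact set, then $D$ stays bounded. Any limit takes nonzero values of alternating signs at the limits of the $\lambda_k$. It therefore has $p$ distinct real zeros, so it lies outside $V_0$ and belongs to $\V$. Thus $u$ is proper, hence a covering, and hence a diffeomorphism.
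\end{proof}

Define $\Sp=\{D\in\V:u_k\geq1\text{ for all }k\}$. Counting roots shows that $D^{-1}([-2,2])\subset\R$ for $D\in\Sp$. Finally, $\Delta\in\Sp$ when $\epsilon=1$. Indeed, for nonreal $\theta$ the matrices $A_j(\theta)$ all strictly increase, or all strictly decrease, the form $|w_1|^2-|w_2|^2$ on nonzero vectors. So $T(\theta)$ has no unimodular eigenvalue, and $\Delta(\theta)\notin[-2,2]$. It follows that the solutions of $\Delta=w$ with $-2<w<2$ are real and simple, which gives the claim.

\end{document}
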